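\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent{\bf STEP#1.}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Time inhomogeneous one-dimensional Stochastic Differential Equations with integrable drift: the exact thresholds for existence and for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

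\begin{document}
\maketitle

\begin{abstract}
A one-dimensional Brownian equation with an integrable, time homogeneous drift has a unique strong solution. We determine what remains of this fact when the drift $b$ depends on time. Suppose that $t\mapsto b(t,\cdot)$ has modulus of continuity $\omega$ in $L^1(\R)$ and that $\int|b|\phi(|b|)\,dx$ is bounded in $t$. Set $\kappa(s)=\min\{\omega(s),1/\phi(1/s)\}$. We prove that all such equations have a solution if and only if $\kappa(s)\log(1/s)\to0$ as $s\downarrow0$, and that uniqueness holds for all of them if and only if $\int_0^1\kappa(s)\,ds/s<\infty$. In particular, both existence and uniqueness in law fail for arbitrarily small drifts in $C([0,1];L^1(\R))$. We also show that the associated parabolic operators admit no interior continuity estimate.
\end{abstract}

\section{Introduction}

\subsection{Presentation}

A basic result on one-dimensional Stochastic Differential Equations (SDE) with singular drift is the theorem of J.-F. Le Gall \cite{legall} (see also \cite{ES}). Let $\sigma$ be of bounded variation and bounded below by a positive constant, and let $\nu$ be a finite signed measure whose atoms have masses in $(-1,1)$. Then
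\begin{equation}\label{eq:LG}
dX_t=\sigma(X_t)\,dW_t+\int_\R\nu(dx)\,dL^x_t(X)
\end{equation}
has a unique strong solution. Here $L^x(X)$ is the symmetric local time of $X$.

Several authors have let $\nu$ depend on time. Weinryb \cite{weinryb} considered one atom of variable mass. \'Etor\'e and Martinez \cite{EM} treated a bounded drift together with finitely many atoms whose positions and masses are $C^1$ functions of time; see also Wilson \cite{wilson}. These works prescribe the structure of the singular part of $\nu$. They leave open the question of how much regularity in time Le Gall's theorem actually needs.

We answer this question for $\sigma\equiv1$ and $\nu_t(dx)=b(t,x)dx$, that is, for the equation
\begin{equation}\label{eq:X}
X_t=x_0+W_t+\int_0^tb(s,X_s)\,ds,\quad t\in[0,1],\qquad\text{with}\quad\sup_t\int_\R|b(t,x)|\,dx<\infty .
\end{equation}
A solution is a continuous adapted process $X$ satisfying \eqref{eq:X}, with $\int_0^1|b(s,X_s)|ds<\infty$ a.s.

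Equation \eqref{eq:X} is also the endpoint $(p,q)=(d,\infty)$, in dimension $d=1$, of the Ladyzhenskaya--Prodi--Serrin condition $b\in L^q_tL^p_x$, $d/p+2/q\le1$. The case of strict inequality is due to Krylov and R\"ockner \cite{KR}. For $d\ge3$, a drift in $C([0,1];L^d)$ always yields a weak solution, which is unique under a Krylov-type bound \cite{XXZZ,RZ1} and is strong \cite{RZ2}. Larger critical classes have been reached in \cite{kinz,krylov-book}, and in \cite{CHZ} for divergence-free distributions. In dimension one, \cite{WLW} treats certain critical drifts with $q<\infty$. None of these results covers \eqref{eq:X}. The usual examples of non-existence or non-uniqueness in law involve a drift that is large in a critical norm \cite{BFGM}, or supercritical \cite{krylov-disc}. The recent examples in \cite{HR,LZ} concern the loss of strong solvability.

One might therefore expect \eqref{eq:X} to be well posed at least when $b$ is small, or continuous in time with values in $L^1$. This turns out to be false, and we find the exact conditions.

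Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(s)/s$ nonincreasing. Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing. We denote by $\cB(\omega,\phi)$ the set of Borel functions $b:[0,1]\times\R\to\R$ such that
\[
\sup_{s\ne t}\frac{\|b(t,\cdot)-b(s,\cdot)\|_{L^1(\R)}}{\omega(|t-s|)}<\infty\qquad\text{and}\qquad\sup_t\int_\R|b(t,x)|\,\phi(|b(t,x)|)\,dx<\infty .
\]
The choice $\omega\equiv1$ imposes no regularity in time, and $\phi\equiv1$ imposes no extra integrability. Set
\[
\kappa(s)=\min\{\omega(s),\,1/\phi(1/s)\}.
\]

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[i)] If $\kappa(s)\log(1/s)\to0$ as $s\downarrow0$, then \eqref{eq:X} has a strong solution for every $b\in\cB(\omega,\phi)$ and every $x_0$. Otherwise there is $b\in\cB(\omega,\phi)$ for which \eqref{eq:X} has no weak solution, from any starting point and on any time interval $[0,\eta]$.
\item[ii)] If $\int_0^1\kappa(s)\,ds/s<\infty$, then \eqref{eq:X} has a strong solution and enjoys pathwise uniqueness for every $b\in\cB(\omega,\phi)$ and every $x_0$. Otherwise there is $b\in\cB(\omega,\phi)$ for which \eqref{eq:X} has two strong solutions starting from $0$ with different laws.
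\end{itemize}
In both counterexamples $b$ is nonnegative, belongs to $C([0,1];L^1(\R))$, and is as small as we wish in the norm of this space.
\end{theorem}

Taking $\phi\equiv1$, we see that the regularity in time needed to keep Le Gall's conclusion for integrable drifts is exactly the Dini condition. Taking $\omega\equiv1$, we see that existence fails in $L^\infty_t(L\log L)_x$ and holds under any stronger integrability condition of this type. The two thresholds are different. For instance, if $1/\kappa(s)=\log(1/s)\log\log(1/s)$ near $0$, a strong solution always exists but it need not be unique in law.

The negative statements apply a fortiori to any time inhomogeneous version of \eqref{eq:LG} that allows absolutely continuous measures. Our positive statements do not cover atoms or a variable $\sigma$. When $\omega\equiv1$, the positive part of ii) is a Kato class result, of the kind proved in higher dimension in \cite{BC,jin}. To our knowledge the other assertions are new.

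The paper proceeds as follows. Section \ref{sec:prelim} gathers standard facts. In Section \ref{sec:pos} we prove the positive results by freezing the time variable in the drift, as in Levi's parametrix method. Below the Dini condition the parametrix error is no longer integrable, and we replace the usual iteration by a recursion that links the time scales $h$ and $h^2$.

In Section \ref{sec:nonuniq} we construct two solutions for the same drift. The second one is obtained by adding a strong drift near a Cantor set. In the limit this added drift contributes nothing to the equation, but its effect on the process remains.

Section \ref{sec:nonex} deals with non-existence. There we show that a bump of mass $O(1/N)$, moving along a Weierstrass curve with $N$ scales, has an effect of order one. Section \ref{sec:PDE} draws a consequence for the parabolic operator, and two computations are left to the Appendix.

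\subsection{Notations}

We set $E=[0,1]\times\R$. For $f:E\to\R$ we write $f(t)=f(t,\cdot)$, and $f'_t,f'_x,f''_{xx}$ for the partial derivatives. The norm of $L^p(\R)$ is $\|\cdot\|_p$. A drift is called \emph{smooth} if it is bounded and has bounded derivatives of all orders. The constants $c,C>0$ may change from line to line. The oscillation of $W$ on an interval $I$ is $\osc_IW$.

We denote by $p_s(y)=(2\pi s)^{-1/2}e^{-y^2/2s}$ the heat kernel, and set $k(s,y)=\frac ysp_s(y)$. Then
\begin{equation}\label{eq:k}
|k|\le\min\{s^{-1},|y|s^{-3/2}\},\quad|k'_y|\le s^{-3/2},\quad|k'_s|\le C|y|s^{-5/2},\quad\|k(s,\cdot)\|_1\le s^{-1/2}.
\end{equation}

Let $\cD_i$ be the partition of $[0,1)$ into half-open intervals of length $2^{-i}$, and let $t_I$ be the left endpoint of $I\in\cD_i$. For $i\ge1$ we set
\[
\varpi_i(b)=\sup_{|t-t'|\le2^{1-i}}\int_\R\big(|b(t,x)-b(t',x)|-2^{i/4}\big)^+dx .
\]
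A drift with $\sup_t\|b(t)\|_1<\infty$ satisfies the $\mathbf E$-hypothesis if $i\,\varpi_i(b)\to0$. It satisfies the $\mathbf U$-hypothesis if $\sum_i\varpi_i(b)<\infty$. Since $\varpi_i(b)$ is nonincreasing in $i$, $\mathbf U$ implies $\mathbf E$.

The quantities $\sup_t\|b(t)\|_1$ and $\varpi_i(b)$ do not increase when $b$ is replaced by a truncation
\[
b^{n,m}=(b\wedge n)\vee(-m).
\]
By Jensen's inequality, they do not increase either when $b$ is mollified in $(t,x)$, after being extended by $b(0)$ for $t<0$ and by $b(1)$ for $t>1$.

\section{Preliminaries and known results}\label{sec:prelim}

\subsection{Bounded drifts}

\begin{theorem}[\cite{zvonkin}, \cite{nakao}]\label{thm:bounded}
If $b$ is bounded and Borel, then \eqref{eq:X} has a unique strong solution. If $\tilde b\ge b$ is also bounded and Borel and $\tilde x_0\ge x_0$, then the solutions driven by the same Brownian motion satisfy $\tilde X\ge X$ a.s.
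\end{theorem}

By Girsanov's theorem, the laws of the solutions converge in total variation when the drifts converge boundedly and a.e. If $b$ is Lipschitz in $x$, then \eqref{eq:X} is an ordinary differential equation for each path of $W$, and uniqueness and comparison hold path by path.

When $b\ge0$ we call the nondecreasing process $A_t=X_t-x_0-W_t$ the \emph{push}, and we write $A(I)$ for its increment on a time interval $I$. Suppose that, during $I$, the drift vanishes outside a compact interval $J$. Considering the first and the last visit of $X$ to $J$, we get
\begin{equation}\label{eq:push}
A(I)\le|J|+\osc_IW .
\end{equation}

We also need a simple form of Krylov's estimate.

\begin{lemma}\label{lem:krylov}
Let $Y_t=x+W_t+\int_0^t\beta_sds$ with $\beta$ progressively measurable. For every Borel $f\ge0$,
\[
\E\int_0^1f(t,Y_t)\,dt\le C\Big(1+\E\int_0^1|\beta_s|ds\Big)\|f\|_{L^4(E)} .
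\]
\end{lemma}

\begin{proof}
It is enough to consider smooth $f$ with compact support. Set $u(s)=\int_s^1p_{t-s}*f(t)\,dt$. Since $p$ and $k$ belong to $L^{4/3}(E)$, we have $|u|+|u'_x|\le C\|f\|_{L^4(E)}$. Apply It\^o's formula to $u(s,Y_s)$.
\end{proof}

\subsection{Semigroups with an integrable, time homogeneous drift}

Let $b_*:\R\to\R$ be smooth with $\|b_*\|_1\le B$. Let $(P_s)$ be the semigroup generated by $\cL=\frac12\nabla^2+b_*\nabla$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:frozen}
There is $C$, depending only on $B$, such that for $f\in L^1\cap L^\infty$, $s>0$ and $0\le s_1<s_2$,
\begin{gather}
\|P_sf\|_\infty\le Cs^{-1/2}\|f\|_1,\qquad\|\nabla P_sf\|_\infty\le Cs^{-1}\|f\|_1,\label{eq:P1}\\
\|\nabla P_sf\|_\infty\le Cs^{-3/4}\|f\|_2,\qquad\|\nabla P_sf\|_2\le Cs^{-3/4}\|f\|_1,\label{eq:P2}\\
\Big\|\int_{s_1}^{s_2}\nabla P_sf\,ds\Big\|_\infty\le C\|f\|_1.\label{eq:P3}
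\end{gather}
For $f\in C_c^\infty(\R)$ we also have $\|\nabla P_sf\|_\infty\le C(\|f''\|_1+\|f'\|_\infty)$.
\end{lemma}

If $X$ has a smooth drift $b$ and starts from $x$ at time $s_0$, Duhamel's formula reads, for bounded Borel $f$,
\begin{equation}\label{eq:duhamel}
\E f(X_t)=P_{t-s_0}f(x)+\E\int_{s_0}^t\big[(b(s)-b_*)\,\nabla P_{t-s}f\big](X_s)\,ds .
\end{equation}

\section{Getting solutions by freezing the time variable}\label{sec:pos}

\subsection{Main results}

\begin{theorem}\label{thm:ex}
Under the $\mathbf E$-hypothesis, \eqref{eq:X} has a strong solution for every $x_0$.
\end{theorem}

\begin{theorem}\label{thm:uniq}
Under the $\mathbf U$-hypothesis, \eqref{eq:X} enjoys pathwise uniqueness.
\end{theorem}

\begin{remark}
No Krylov-type bound is assumed on the solutions in Theorem \ref{thm:uniq}. For a time homogeneous drift all the $\varpi_i(b)$ vanish, and we recover the classical result.
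\end{remark}

Theorem \ref{thm:ex} rests on an occupation estimate, which will be used again in Section \ref{sec:nonuniq}. Given $\eps>0$, let $\cG_j$ be the set of Borel functions $f\ge0$ on $E$ such that $\sup_t\|f(t)\|_1\le\eps/j$ and
\begin{equation}\label{eq:G}
\int_\R\big(|f(t,x)-f(t',x)|-2^{i/4}\big)^+dx\le\frac\eps i\quad\text{whenever }i\ge j\text{ and }t,t'\text{ lie in the same }I\in\cD_i .
\end{equation}

\begin{proposition}\label{prop:occ}
For every $B>0$ there are $\eps\in(0,1)$ and $j_*\ge1$ with the following property. Let $j_0\ge j_*$. Let $b$ be bounded and Borel, with $\sup_t\|b(t)\|_1\le B$ and $\varpi_i(b)\le\eps/i$ for all $i\ge j_0$. Then the solution of \eqref{eq:X} satisfies
\[
\E\int_0^1f(t,X_t)\,dt\le2^{j_0}j^{-1/2}\qquad\text{for all }j\ge j_0\text{ and }f\in\cG_j .
\]
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:occ}]
In this proof $C\ge1$ depends only on $B$. The number $\eps$ is chosen at the end, and $j_*$ is then taken such that
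\begin{equation}\label{eq:jstar}
2^{-i/8}\le\eps/i\qquad\text{for all }i\ge j_* .
\end{equation}
The class $\cG_j$ is stable under truncation, so it suffices to consider bounded $f$. By mollification we may then assume that $b$ is smooth.

Fix $I_0\in\cD_{j_0}$, let $X$ start from an arbitrary point at time $t_{I_0}$, and set
\[
S_j=\sup_{f\in\cG_j}\E\int_{I_0}f(t,X_t)\,dt,\qquad S=\sup_{j\ge j_0}\sqrt j\,S_j .
\]
As $b$ is smooth, the density of $X_t$ is $O((t-t_{I_0})^{-1/2})$. Hence $S<\infty$. By the Markov property it is enough to show that $S\le1$.

\step1 Let $f\in\cG_j$ be bounded and let $n=2j$. For $t\in I\in\cD_n$ set
\[
f_1(t)=f(t_I),\qquad f_2=|f-f_1|\wedge2^{n/4},\qquad f_3=(|f-f_1|-2^{n/4})^+ .
\]
Then $f\le F+f_3$, where $F=f_1+f_2$ satisfies $\|F(t)\|_1\le3\eps/j$. By \eqref{eq:G} we have $\|f_3(t)\|_1\le\eps/n$. Moreover $|f_3(t)-f_3(t')|\le|f(t)-f(t')|$ for $t,t'\in I$. Thus $f_3\in\cG_n$.

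From now on $I$ ranges over the intervals of $\cD_n$ contained in $I_0$. Let $P^I$ be the semigroup with drift $b(t_I)$, and set
\[
v_I(s)=\int_{I\cap(s,1)}\nabla P^I_{t-s}F(t)\,dt,\qquad G(s)=\sum_I|b(s)-b(t_I)|\,|v_I(s)| .
\]
For $t\in I$ we apply \eqref{eq:duhamel} with $b_*=b(t_I)$. Integrating in $t$ and using \eqref{eq:P1}, we obtain
\begin{equation}\label{eq:s1}
\E\int_{I_0}f(t,X_t)\,dt\le S_{2j}+\frac{C\eps}j+\E\int_{I_0}G(s,X_s)\,ds .
\end{equation}

\step2 Let $s\in I_0$ and $j_0\le i\le n$. Take the interval of $\cD_i$ containing $s$ together with its right neighbour, and let $J_i(s)$ be the intersection of their union with $I_0$. Then $J_i(s)$ contains at most $2^{n-i+1}$ intervals $I$.

If $I$ lies to the left of $s$, then $v_I(s)=0$. For the other intervals, let $i(s,I)$ be the largest $i\le n$ such that $I\subset J_i(s)$. We claim that, with $i=i(s,I)$,
\begin{equation}\label{eq:vI}
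\|v_I(s)\|_\infty\le\frac{C\eps}j\,2^{i-n},\qquad\|v_I(s)\|_2\le\frac{C\eps}j\,2^{3i/4-n}.
\end{equation}
If $i<n$, then $t-s\ge2^{-i-1}$ for $t\in I$, and the claim follows from \eqref{eq:P1} and \eqref{eq:P2}.

If $i=n$, then $t-s\le2^{1-n}$ for $t\in I$, and the $L^2$ bound again follows from \eqref{eq:P2}. For the $L^\infty$ bound, the contribution of $f_1$ is at most $C\eps/j$ by \eqref{eq:P3}. Since $\|f_2(t)\|_2^2\le2^{n/4}\cdot2\eps/j$, the contribution of $f_2$ is at most $C2^{-n/8}(\eps/j)^{1/2}$ by \eqref{eq:P2}. This is at most $C\eps/j$ by \eqref{eq:jstar}.

\step3 For $s\in I_0$ define
\begin{align*}
H_i(s)&=2^{i-n-1}\sum_{I\subset J_i(s)}\big(|b(s)-b(t_I)|-2^{i/4}\big)^+,\\
G_i(s)&=\sum_{I:\,i(s,I)=i}\big(|b(s)-b(t_I)|\wedge2^{i/4}\big)\,|v_I(s)|,
\end{align*}
and set both functions to zero for $s\notin I_0$. By \eqref{eq:vI},
\[
G\le\sum_{i=j_0}^n\Big(\frac{C\eps}jH_i+G_i\Big).
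\]

We have $\|H_i(s)\|_1\le\varpi_i(b)\le\eps/i$. If $s,s'$ lie in the same interval of $\cD_i$, then $J_i(s)=J_i(s')$, so that $|H_i(s)-H_i(s')|\le|b(s)-b(s')|$. Hence $H_i\in\cG_i$.

The truncated factor in $G_i$ has $L^2$ norm at most $(2B)^{1/2}2^{i/8}$. So \eqref{eq:vI} and the Cauchy--Schwarz inequality give
\[
\|G_i(s)\|_\infty\le\frac{C\eps}j\,2^{i/4},\qquad\|G_i(s)\|_1\le\frac{C\eps}j\,2^{-i/8}.
\]
A function with values in $[0,2^{i/4}]$ satisfies \eqref{eq:G} trivially at all levels from $i$ on. In view of \eqref{eq:jstar}, $G_i$ therefore belongs to $(C\eps/j)\,\cG_i$.

\step4 Returning to \eqref{eq:s1}, we have proved
\[
S_j\le S_{2j}+\frac{C\eps}j\Big(1+\sum_{i=j_0}^{2j}S_i\Big),\qquad j\ge j_0 .
\]
Since $\sum_{i\le2j}i^{-1/2}\le3\sqrt j$, it follows that $S\le S/\sqrt2+C\eps(1+3S)$. With $\eps=1/(15C)$ we get $S\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
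Let $X^{n,m}$ be the solution with drift $b^{n,m}$. Proposition \ref{prop:occ} applies to all these drifts with the same $\eps$ and $j_0$.

Set $f_K=(|b|-K)^+$. For $t\in I\in\cD_i$,
\[
f_K(t)\le\big(|b(t)-b(t_I)|-2^{i/4}\big)^++\big(|b(t_I)|+2^{i/4}-K\big)^+ .
\]
Letting $K\to\infty$ and then $i\to\infty$, we see that $\sup_t\|f_K(t)\|_1\to0$. Also $\varpi_i(f_K)\le\varpi_i(b)$. So for each $j\ge j_0$ we have $f_K\in\cG_j$ when $K$ is large, and
\begin{equation}\label{eq:UI}
\delta_K:=\sup_{n,m}\E\int_0^1f_K(t,X^{n,m}_t)\,dt\longrightarrow0\qquad(K\to\infty).
\end{equation}
In particular $\E\int_0^1|b(t,X^{n,m}_t)|dt$ is bounded.

By Theorem \ref{thm:bounded}, $X^{n,m}$ is nondecreasing in $n$ and nonincreasing in $m$. Using monotone convergence twice, we find $n_l,m_l\to\infty$ such that $X^l:=X^{n_l,m_l}$ converges in $L^1(dt\otimes\P)$. The limit $X$ is progressively measurable for the Brownian filtration.

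The estimate of Lemma \ref{lem:krylov} holds for $X^l$ with a uniform constant, and hence for $X$. Approximating in $L^4(E)$ by continuous functions, we deduce that $g(t,X^l_t)\to g(t,X_t)$ in $L^1(dt\otimes\P)$ for every $g\in L^4(E)$. Taking for $g$ the truncations of $f_K$ gives $\E\int_0^1f_K(t,X_t)dt\le\delta_K$. Taking $g=b^{K,K}$ and using \eqref{eq:UI} then gives
\[
b^{n_l,m_l}(t,X^l_t)\to b(t,X_t)\quad\text{in }L^1(dt\otimes\P).
\]
Thus the continuous process $x_0+W_t+\int_0^tb(s,X_s)ds$ coincides a.e. with $X$, and it is a strong solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $b_n$ be a mollification of $b^{n,n}$ with $\|b_n-b^{n,n}\|_{L^4(E)}\le1/n$. Fix $t\in(0,1]$ and $f\in C_c^\infty(\R)$. Let $u_n$ be the bounded classical solution of
\[
u'_s+\tfrac12u''_{xx}+b_nu'_x=0,\qquad u(t)=f .
\]

\step1 We show that $g_n(s):=\|\nabla u_n(s)\|_\infty$ is bounded uniformly in $n$ and $s$. Fix $s$ and let $P$ be the semigroup with drift $b_n(s)$. Then
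\[
u_n(s)=P_{t-s}f+\int_s^tP_{r-s}\big[(b_n(r)-b_n(s))\nabla u_n(r)\big]dr .
\]
If $r-s\in(2^{-i},2^{1-i}]$, then $b_n(r)-b_n(s)$ is the sum of a function with $L^1$ norm at most $\varpi_i(b)$ and of a function with $L^2$ norm at most $C2^{i/8}$. Lemma \ref{lem:frozen} yields
\[
g_n(s)\le C_f+\int_s^t\alpha(r-s)g_n(r)\,dr,\qquad\alpha(h)=C\big(2^i\varpi_i(b)+h^{-7/8}\big)\quad\text{for }h\in(2^{-i},2^{1-i}].
\]
By the $\mathbf U$-hypothesis $\alpha\in L^1(0,1)$. Choose $\Lambda$ such that $\int_0^1e^{-\Lambda h}\alpha(h)dh\le1/2$. Since each $g_n$ is bounded, we obtain $g_n(s)\le2C_fe^{\Lambda(t-s)}$.

\step2 Let $X$ be any solution. Let $\tau$ be the minimum of $t$ and of the first time at which $\int_0^\cdot|b(s,X_s)|ds$ reaches a level $M$. We apply Lemma \ref{lem:krylov} with $\beta_s=b(s,X_s)\mathbf 1_{s<\tau}$. Together with dominated convergence, it shows that $\E\int_0^\tau|b-b_n|(s,X_s)ds\to0$.

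By It\^o's formula and Step 1, $\E u_n(\tau,X_\tau)-u_n(0,x_0)\to0$. As $|u_n|\le\|f\|_\infty$, this gives
\[
\limsup_n|\E f(X_t)-u_n(0,x_0)|\le2\|f\|_\infty\P(\tau<t).
\]
The right hand side tends to zero as $M\to\infty$. So the law of $X_t$ is the same for all solutions.

\step3 We conclude with a classical argument (see \cite{legall}). Let $X$ and $Y$ be two solutions driven by the same $W$. The process $X-Y$ is absolutely continuous, so $X\vee Y=Y+(X-Y)^+$ is again a solution. By Step 2, the variables $X_t$, $Y_t$ and $X_t\vee Y_t$ have the same law. Hence they are a.s. equal.
\end{proof}

\section{Loss of uniqueness}\label{sec:nonuniq}

\subsection{Main result}

\begin{theorem}\label{thm:nonuniq}
Assume that $\int_0^1\kappa(s)ds/s=\infty$. For every $\eta>0$ there is a nonnegative $b\in\cB(\omega,\phi)\cap C([0,1];L^1)$, with $\sup_t\|b(t)\|_1\le\eta$, such that \eqref{eq:X} has two strong solutions starting from $0$ with different laws.
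\end{theorem}

\subsection{Trees of boxes}\label{ss:tree}

The following construction serves for both counterexamples. Its use of duplicated components to control errors goes back to von Neumann \cite{vN}.

Fix an integer $R\ge16$, and set $r_l=R^{-l}$ and $\lambda=1/(8R)$. Then fix $V\ge1$ so large that
\begin{equation}\label{eq:V}
(4R+1)\,\P(\osc_{[0,2/V]}W>1)\le\lambda/2 .
\end{equation}
Let $(\tau_l)$ be a finite or infinite sequence of durations satisfying
\begin{equation}\label{eq:tau}
\tau_l\le r_l^2/V,\qquad8R\,\tau_{l+1}\le\tau_l .
\end{equation}
A \emph{box of level $l$} is a set $Q=I_Q\times J_Q$ with
\[
I_Q=[t_Q,t_Q+\tau_l],\qquad J_Q=(x_Q-2r_l,\,x_Q+6r_l).
\]
It has $8R$ children of level $l+1$, arranged in $4R$ pairs. For $0\le i<4R$, the two children $Q'$ of the pair number $i$ are defined by
\[
x_{Q'}=x_Q+(i-1)r_{l+1},\qquad t_{Q'}\in\{t_Q+2i\tau_{l+1},\ t_Q+(2i+1)\tau_{l+1}\}.
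\]
Note that $I_{Q'}\subset I_Q$ and $\overline{J_{Q'}}\subset J_Q$. A tree consists of a root $Q_0$ of level $0$ and of its descendants. We say that a box $Q$ of level $l$ \emph{carries} a path $X$ if the following implication holds:
\[
X_{t_Q}\ge x_Q\quad\Longrightarrow\quad X_{t_Q+\tau_l}\ge x_Q+3r_l .
\]

\begin{lemma}\label{lem:tree}
Suppose that to each box $Q$ of level $n$ is attached an event $\Omega_Q$, of probability at least $1-\lambda$, which depends only on the increments of $W$ on $I_Q$. Then there is an event $\Omega_{Q_0}$ with the same two properties, on which the following holds. If $X-W$ is nondecreasing, and if $X$ is carried by every box $Q$ of level $n$ for which $\Omega_Q$ occurs, then $X$ is carried by $Q_0$.
\end{lemma}

\begin{proof}
We argue by downward induction on the level. For $Q$ of level $l<n$, let $\Omega_Q$ be the event on which:
\begin{itemize}
\item $\osc_{I_Q}W\le r_l$;
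\item on the time interval of each pair of children, the oscillation of $W$ is at most $r_{l+1}$;
\item in each pair, $\Omega_{Q'}$ occurs for at least one child $Q'$.
\end{itemize}
The events attached to the two children of a pair are independent. By scaling and \eqref{eq:V}, the complement of $\Omega_Q$ has probability at most $\lambda/2+4R\lambda^2=\lambda$.

Assume that $\Omega_Q$ occurs and that $X_{t_Q}\ge x_Q$. Write $r=r_{l+1}$. Suppose that $X\ge x_Q+ir$ at the beginning of the pair number $i$. During this pair $X$ can decrease by at most $r$, so $X\ge x_Q+(i-1)r$ at the beginning of both children. One of them carries $X$ to $x_Q+(i+2)r$ or beyond. Hence $X\ge x_Q+(i+1)r$ at the end of the pair.

After the last pair we thus have $X\ge x_Q+4r_l$. At the end of $I_Q$ we have $X\ge x_Q+3r_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonuniq}}

\step1 \emph{The drift.} Take $\tau_l=r_l^2/V$ and consider the infinite tree with $t_{Q_0}=x_{Q_0}=0$. Let $I_Q^-$ and $I_Q^+$ be the first and the second half of $I_Q$. Since $8/R\le1/2$, the time intervals of all the descendants of $Q$ lie in $I_Q^-$.

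Let $\chi,\psi:\R\to[0,1]$ be smooth. We require that $\chi\not\equiv0$ be supported in $(1/2,1)$, and that $\psi$ be positive exactly on $(-2,6)$. For $\delta\in(0,1)$ and $Q$ of level $l$ set
\[
\theta_l=\delta\min\Big\{\kappa(\tau_l),\frac1{l+1}\Big\},\quad\psi_Q(x)=\psi\Big(\frac{x-x_Q}{r_l}\Big),\quad b_Q(t,x)=\frac{\theta_l}{r_l}\,\chi\Big(\frac{t-t_Q}{\tau_l}\Big)\psi_Q(x).
\]
Let $b$ be the sum of all the $b_Q$, and let $b_{\le n}$ be the sum over the boxes of level at most $n$.

At each time at most one $b_Q$ is nonzero. Besides, $b_Q\le R^l\le1/\tau_l$ and $\|b_Q(t)\|_1\le8\theta_l$. Therefore $\int b\,\phi(b)\,dx\le8\delta$. The assumptions on $\omega$ give
\begin{equation}\label{eq:omega}
\omega(\tau)\min\{1,h/\tau\}\le\omega(h)\qquad\text{for all }h,\tau\in(0,1].
\end{equation}
It follows that
\[
\|b_Q(t)-b_Q(s)\|_1\le C\theta_l\min\{1,|t-s|/\tau_l\}\le C\delta\,\omega(|t-s|).
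\]
At most two boxes contribute to $b(t)-b(s)$, so $b\in\cB(\omega,\phi)$. As $\theta_l\to0$, we also have $b\in C([0,1];L^1)$.

We claim that
\begin{equation}\label{eq:div}
\sum_l\theta_l=\infty .
\end{equation}
Indeed, $\kappa(\tau_l)$ is nonincreasing in $l$ and has a divergent sum. If $\kappa(\tau_l)\le1/(l+1)$ for all large $l$, the claim is clear. Otherwise $\sum_{l/2\le i\le l}\theta_i\ge\delta/2$ for infinitely many $l$.

\step2 \emph{Two candidates.} For $K\ge0$ let $X^{n,K}$ be the solution, starting from $0$, with the drift
\[
b_{n,K}=b_{\le n}+K\sum_{Q\text{ of level }n}\mathbf 1_{I_Q^-}(t)\,\psi_Q(x).
\]
This drift is Lipschitz in $x$. By \eqref{eq:push}, the total push is at most $8+\osc_{[0,1]}W$.

The drift $b_{n,K}$ is nondecreasing in $K$, and $b_{n,0}$ is nondecreasing in $n$. Since $\overline{J_{Q'}}\subset J_Q$ for each child $Q'$ of $Q$, for each $K$ there is $K'$ such that $b_{n+1,K}\le b_{n,K'}$. By comparison, the following monotone limits exist:
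\[
\underline X_t=\lim_{n\uparrow\infty}X^{n,0}_t,\qquad\overline X_t=\lim_{n\uparrow\infty}\ \lim_{K\uparrow\infty}X^{n,K}_t .
\]
The outer limit in the definition of $\overline X$ is nonincreasing. Both processes are adapted to the Brownian filtration.

\step3 \emph{Both candidates solve the equation.} Fix $n$ and $K$. Write $X=X^{n,K}$ and let $A$ be its push. We first show that for every box $Q$ of level $l\le n$,
\begin{equation}\label{eq:harvest}
\E A(I_Q^+)\ge c\,\theta_l\,\E A(I_Q^-),
\end{equation}
where $c>0$ does not depend on $Q$, $n$, $K$ or $\delta$.

During $I_Q^-$ the drift vanishes outside $\overline{J_Q}$. Let $\Gamma$ be the event that $X$ visits $\overline{J_Q}$ during $I_Q^-$, and let $\varsigma$ be the time of the first visit. Off $\Gamma$ we have $A(I_Q^-)=0$. On $\Gamma$ set $O=\osc_{[\varsigma,\varsigma+\tau_l]}W$. By \eqref{eq:push}, $A(I_Q^-)\le8r_l+O$. Moreover, at the midpoint $t^*$ of $I_Q$, the distance from $X_{t^*}$ to $J_Q$ is at most $O$. The strong Markov property of $W$ and \eqref{eq:V} give
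\[
\E A(I_Q^-)\le Cr_l\,\P(\Gamma),\qquad\P\big(\operatorname{dist}(X_{t^*},J_Q)\le r_l\big)\ge\tfrac12\P(\Gamma).
\]
During $I_Q^+$ the drift equals $b_Q$. After the parabolic scaling that sends $r_l$ to $1$, it becomes $\theta_l\chi(Vt)\psi(x)$, which is bounded by $1$. By Girsanov's theorem, the expected time integral of $\chi(Vt)\psi(x)$ along the rescaled process is bounded below, uniformly over starting points in $[-3,7]$. Thus $\E[A(I_Q^+)\,|\,X_{t^*}]\ge c\,\theta_lr_l$ when $\operatorname{dist}(X_{t^*},J_Q)\le r_l$. This proves \eqref{eq:harvest}.

Now set
\[
\Sigma_l=\sum_{Q\text{ of level }l}\E A(I_Q^-)=\E\Big[X_1-W_1-\int_0^1b_{\le l}(s,X_s)\,ds\Big].
\]
We have $\Sigma_{l-1}=\Sigma_l+\sum_{Q\text{ of level }l}\E A(I_Q^+)\ge(1+c\theta_l)\Sigma_l$. Hence
\[
\Sigma_l\le C\prod_{i=1}^l(1+c\theta_i)^{-1}=:\Pi_l,
\]
uniformly in $n\ge l$ and in $K$. By \eqref{eq:div}, $\Pi_l\to0$.

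The function $b_{\le l}$ is bounded and continuous, so we may pass to the limits of Step 2. For $Z=\underline X$ or $Z=\overline X$, the process $Z_t-W_t-\int_0^tb_{\le l}(s,Z_s)ds$ is nondecreasing and starts from $0$. By Fatou's lemma, its expectation at $t=1$ is at most $\Pi_l$. Letting $l\to\infty$, monotone convergence shows that a.s.
\[
Z_t=W_t+\int_0^tb(s,Z_s)\,ds\qquad\text{for all }t\in[0,1].
\]
So $\underline X$ and $\overline X$ are strong solutions.

\step4 \emph{The two laws differ.} For $Q$ of level $n$ let $\Omega_Q=\{\osc_{I_Q}W\le r_n\}$. Take $K$ so large that $\frac12K\tau_n\min_{[-1,4]}\psi>5r_n$. Suppose that $\Omega_Q$ occurs and that $X^{n,K}_{t_Q}\ge x_Q$. Then $X^{n,K}$ stays above $x_Q-r_n$ during $I_Q$, and by the choice of $K$ it must reach $x_Q+4r_n$ during $I_Q^-$. So $Q$ carries $X^{n,K}$. Lemma \ref{lem:tree} gives $\P(X^{n,K}_{\tau_0}\ge3)\ge1-\lambda$, and therefore
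\[
\P(\overline X_{\tau_0}\ge3)\ge1-\lambda>1/2 .
\]

We turn to $\underline X$. A box of level $l$ contributes to $(b_{\le n}-2^{i/4})^+$ only if $R^l>2^{i/4}$, and then $\|b_Q(t)\|_1\le8\delta/(l+1)\le C\delta/i$. Hence $\varpi_i(b_{\le n})\le C\delta/i$ for all $i$ and $n$.

Take $\eps$ and $j_*$ from Proposition \ref{prop:occ} with $B=1$, and choose $j\ge j_*$ such that $2^{j_*}j^{-1/2}\le1/4$. If $\delta$ is small enough, the proposition applies to the drift $b_{\le n}$ with $j_0=j_*$, and $b_{\le n}\in\cG_j$. So the expected push of $X^{n,0}$ is at most $1/4$, and the same holds for $\underline X$. Consequently
\[
\P(\underline X_{\tau_0}\ge3)\le\P(W_{\tau_0}\ge2)+1/4\le1/2 .
\]
It remains to take $8\delta\le\eta$. \qed

\section{Loss of existence}\label{sec:nonex}

\subsection{Main results}

\begin{theorem}\label{thm:nonex}
Assume that $\limsup_{s\downarrow0}\kappa(s)\log(1/s)>0$. For every $\eta>0$ there is a nonnegative $b\in\cB(\omega,\phi)\cap C([0,1];L^1)$, of class $C^\infty$ for $t>0$ and with $\sup_t\|b(t)\|_1\le\eta$, which has the following property. For almost every path of $W$, there is no $x_0\in\R$ and no $t_1>0$ for which \eqref{eq:X} has a continuous solution on $[0,t_1]$.
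\end{theorem}

The main step is the next proposition. It says that the effect of a drift is not controlled by its norm in $L^\infty_tL^1_x$.

\begin{proposition}\label{prop:amp}
There are constants $C,c_1>0$ and an integer $T\ge1$ with the following property. For every $N\ge1$ there is a smooth drift $b^*_N\ge0$, $1$-periodic in time and supported in $\{|x|<1\}$, such that
\begin{equation}\label{eq:size}
\sup_t\|b_N^*(t)\|_1\le C/N,\qquad\sup_t\big(\|b^*_N(t)\|_\infty+\|(b^*_N)'_t(t)\|_1\big)\le C^N,
\end{equation}
and whose push on $[0,T]$ satisfies $\P(A_T\ge c_1)\ge c_1$ for every starting point in $[-1,1]$.
\end{proposition}

\begin{remark}
Here is the heuristic behind the proposition; it is not used in the proof. A narrow bump of mass $\beta$ travelling to the right accumulates particles in front of it. On average it pushes them like a drift of mass $(e^{2\beta}-1)/2\approx\beta+\beta^2$. This is akin to the stochastic Stokes drift of \cite{JL}. If the gain is repeated at $N$ successive scales, a mass of order $1/N$ is amplified to a mass of order one.
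\end{remark}

With the constants $R,V,\lambda$ of Subsection \ref{ss:tree}, we will deduce the following.

\begin{proposition}\label{prop:gate}
There is $C_2>1$ with the following property. Let $n,N\ge1$, $t_0\ge0$ and $a\in\R$, and set $\tau_0=(8/R)^n/V\le2^{-n}$. There is a smooth drift $b\ge0$, compactly supported in $(t_0,t_0+\tau_0)\times(a-4/R,\infty)$, such that
\[
\sup_t\|b(t)\|_1\le C_2/N,\qquad\sup_t\big(\|b(t)\|_\infty+\|b'_t(t)\|_1\big)\le R^{2n}C_2^N .
\]
Moreover there is an event of probability at least $1-\lambda$, depending only on the increments of $W$ on $[t_0,t_0+\tau_0]$, on which every solution with $X_{t_0}\ge a$ satisfies $X_{t_0+\tau_0}\ge a+3$.
\end{proposition}

\subsection{Proofs}

For a smooth $1$-periodic function $h$, set
\[
F_\vartheta(\sigma)=k\big(\sigma,h(\vartheta+\sigma)-h(\vartheta)\big),\qquad\xi(\vartheta)=\int_0^\infty F_\vartheta(\sigma)\,d\sigma .
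\]
By \eqref{eq:k},
\begin{equation}\label{eq:F}
|F_\vartheta(\sigma)|\le C\min\{\sigma^{-1/2},\sigma^{-3/2}\},\qquad|F_\vartheta'(\sigma)|\le C\sigma^{-3/2}.
\end{equation}
In particular $\xi$ is continuous and $1$-periodic. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:mean}
One can choose $h$ such that $\int_0^1\xi(\vartheta)\,d\vartheta>0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:amp}]
Fix $h$ as in Lemma \ref{lem:mean}, and let $3m$ be the mean of $\xi$. By uniform approximation, there is a real $1$-periodic trigonometric polynomial $\zeta$ of mean zero such that
\begin{equation}\label{eq:zeta}
\xi\ge2m+\zeta .
\end{equation}
Let $L$ be a large integer, to be chosen depending only on $h$ and $\zeta$. In Steps 1 to 3 the constants, including those in $O(\cdot)$, depend only on $h$ and $\zeta$.

\step1 \emph{The curve and the weights.} Set
\[
\gamma(t)=\sum_{j=1}^NL^{-j}h(L^{2j}t),\qquad\zeta_j(t)=\zeta(L^{2j}t),\qquad\beta_j=\frac1{L^2+mj}.
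\]
Define the Riesz products $\mu_0=\beta_0$ and $\mu_j=\mu_{j-1}(1+\beta_j\zeta_j)$. For large $L$ every factor $1+\beta_j\zeta_j$ lies in $[1/2,2]$, and
\begin{equation}\label{eq:logmu}
|(\log\mu_j)'|\le CL^{2j-2}.
\end{equation}
If $L^2>1+\deg\zeta$, a sum $\sum_in_iL^{2i}$ with integers $|n_i|\le\deg\zeta$ vanishes only when all the $n_i$ do. Expanding the product, we deduce that for $0\le j\le N$,
\begin{equation}\label{eq:riesz}
\mu_N/\mu_j\ \text{ is positive, has period }L^{-2j-2}\text{ and has mean }1 .
\end{equation}
Finally, $\mu_j/\beta_j-\mu_{j-1}/\beta_{j-1}=\mu_{j-1}(m+\zeta_j)$, so that
\begin{equation}\label{eq:tele}
\frac{\mu_N}{\beta_N}=1+\sum_{j=1}^N\mu_{j-1}(m+\zeta_j).
\end{equation}

Let $w=L^{-N-1}$ and $q(x)=w^{-1}q_0(x/w)$, where $q_0\le1$ is a fixed smooth probability density supported in $[-1,1]$. For large $L$ we have $|\gamma|+w<1$. We define
\[
b_N^*(t,x)=2\beta_N\,q(x-\gamma(t)).
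\]
Once $L$ is fixed, \eqref{eq:size} is clear. We also introduce
\[
g(t,x)=e^{-t}\mu_N(t)\,q(x-\gamma(t)),\qquad U(t,x)=\int_0^\infty\big(p_s*g(t+s)\big)(x)\,ds .
\]
For $t\ge0$ the function $U\ge0$ is smooth, and $U'_t+\frac12U''_{xx}=-g$. We are going to prove that
\begin{equation}\label{eq:slope}
2+U'_x(t,x)\ge\frac{e^{-t}\mu_N(t)}{2\beta_N}\qquad\text{if }t\ge0\text{ and }|x-\gamma(t)|\le w .
\end{equation}
Fix such a point $(t,x)$. We have
\[
e^tU'_x(t,x)=\int_0^\infty\mathcal K(s)\,\mu_N(t+s)\,ds,\qquad\mathcal K(s)=e^{-s}\int_\R k\big(s,\gamma(t+s)+z-x\big)q(z)\,dz .
\]

\step2 \emph{The contribution of one scale.} Let $1\le j\le N$. We consider $s=L^{-2j}\sigma$ with $\sigma\in[1/L,L]$, and we write $\vartheta=L^{2j}t$.

In the sum defining $\gamma$, we estimate the terms of index less than $j$ by their derivative, and those of index greater than $j$ by their size. For $|z|\le w$ this gives
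\[
L^j\big(\gamma(t+s)+z-x\big)=h(\vartheta+\sigma)-h(\vartheta)+O\big((1+\sigma)/L\big).
\]
Now $k(L^{-2j}\sigma,y)=L^{2j}k(\sigma,L^jy)$ and $e^{-s}=1+O(1/L)$. By \eqref{eq:k} and \eqref{eq:F},
\begin{equation}\label{eq:K}
L^{-2j}\mathcal K(L^{-2j}\sigma)=F_\vartheta(\sigma)+O(e(\sigma)),\qquad e(\sigma):=L^{-1}\sigma^{-3/2}(1+\sigma).
\end{equation}

Cut $[1/L,L]$ into intervals $\Delta$ of length $L^{-2}$. On each of them $e$ varies by a bounded factor, and by \eqref{eq:F} the oscillation of $F_\vartheta$ is $O(e)$. Next, \eqref{eq:logmu} and $\beta_j\le L^{-2}$ give $\mu_j(t+s)=\mu_{j-1}(t)(1+O(L^{-2}))$ in the range considered. By \eqref{eq:riesz} it follows that
\[
\int_\Delta\mu_N(t+L^{-2j}\sigma)\,d\sigma=|\Delta|\,\mu_{j-1}(t)\big(1+O(L^{-2})\big).
\]
We multiply \eqref{eq:K} by the positive function $\mu_N$, integrate over each $\Delta$, and sum. Since $L^{-2}|F_\vartheta|=O(e)$, we obtain
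\[
\int_{L^{-2j-1}}^{L^{-2j+1}}\mathcal K(s)\mu_N(t+s)\,ds=\mu_{j-1}(t)\int_{1/L}^L\big(F_\vartheta+O(e)\big)\,d\sigma=\mu_{j-1}(t)\big(\xi(\vartheta)+O(L^{-1/2})\big).
\]
Here \eqref{eq:F} was used for the two tails of the integral defining $\xi$. By \eqref{eq:zeta}, for large $L$ this contribution is at least $\mu_{j-1}(t)(m+\zeta_j(t))$.

\step3 \emph{The extreme scales.} For $s\le L^{-2N-1}$ we have $|\mathcal K(s)|\le s^{-1/2}/w$, and $\mu_N(t+s)\le2\mu_N(t)$ by \eqref{eq:logmu}. This range contributes at most $4\sqrt L\,\mu_N(t)\le\mu_N(t)/(2\beta_N)$ in absolute value.

For $s\ge1/L$ we have $|\mathcal K(s)|\le Le^{-s}$. As $\mu_N$ is $1$-periodic with mean $\beta_0=L^{-2}$,
\begin{equation}\label{eq:long}
\int_0^\infty e^{-s}\mu_N(t+s)\,ds\le2L^{-2}.
\end{equation}
So this range contributes at most $1$ in absolute value.

Adding all the contributions and using \eqref{eq:tele}, we get $e^tU'_x\ge\mu_N/(2\beta_N)-2$. This proves \eqref{eq:slope}. From now on $L$ is fixed, and the constants may depend on $L$ but not on $N$.

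\step4 \emph{Conclusion.} Keeping only $s\in[1,2]$ in the definition of $U$, we see that $U(0,x)\ge c$ for $|x|\le1$.

For an upper bound, \eqref{eq:riesz} and $\mu_j\le2^j$ give
\[
\int_0^{L^{-2j-2}}\mu_N(t+s)\,ds\le2^jL^{-2j-2}\qquad\text{for all }j\ge0
\]
(for $j>N$, use $\mu_N\le2^j$). Splitting the integral at the points $s=L^{-2j-2}$ and using \eqref{eq:long}, we find
\[
U(t,x)\le e^{-t}\int_0^\infty e^{-s}s^{-1/2}\mu_N(t+s)\,ds\le e^{-t}\Big(1+\sum_{j\ge0}2^jL^{-j}\Big)\le Ce^{-t}.
\]

Define $\tilde b=g/(2+U'_x)$ on $\{|x-\gamma(t)|\le w\}$, and $\tilde b=0$ elsewhere. By \eqref{eq:slope}, $\tilde b$ is smooth on bounded time intervals and $0\le\tilde b\le b^*_N$. The function $u=2x+U$ solves $u'_t+\frac12u''_{xx}+\tilde bu'_x=0$.

Let $\tilde X$ be the solution with drift $\tilde b$ starting from $x\in[-1,1]$, and let $\tilde A$ be its push. It\^o's formula gives
\[
2\,\E\tilde A_T=U(0,x)-\E U(T,\tilde X_T)\ge c-Ce^{-T}.
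\]
We fix an integer $T$ for which the right hand side is at least $c/2$. By comparison, the push $A$ of $b_N^*$ satisfies $\E A_T\ge c/4$. By \eqref{eq:push}, $\E A_T^2\le C$. The Paley--Zygmund inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gate}]
\step1 We first construct a smooth drift $\hat b_N\ge0$, compactly supported in $(0,1/V)\times(-2,6)$ and satisfying bounds of the form \eqref{eq:size}, whose solution from $0$ satisfies $\P(X_{1/V}\ge3)\ge1-\lambda$.

Let $\hat\chi$ be a smooth cut-off function supported in $(0,1/V)$ and equal to $1$ on the middle third of this interval. For an integer $M$, let $Y$ be the solution from $0$ with drift
\[
b^M(t,x)=\hat\chi(t)\,M\sum_{i\in\mathbb Z}b_N^*(M^2t,Mx-2i).
\]
For large $M$, the middle third contains at least $M^2/(4VT)$ intervals of the form $[iTM^{-2},(i+1)TM^{-2}]$. Consider one of them. By Proposition \ref{prop:amp}, scaling and comparison, the push of $Y$ on this interval is at least $c_1/M$ with conditional probability at least $c_1$, given the past. So the total push stochastically dominates $c_1/M$ times a binomial variable with at least $M^2/(4VT)$ trials and success probability $c_1$. We can therefore fix $M$, independently of $N$, such that the total push exceeds $6$ with probability at least $1-\lambda/2$.

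Let $\hat b_N=\hat\psi(x)\,b^M$, where $\hat\psi$ is a smooth cut-off function supported in $(-2,6)$ and equal to $1$ on $[-1,4]$. The bounds \eqref{eq:size} persist, with a larger constant.

Suppose that the push of $Y$ exceeds $6$ and that $\osc_{[0,1/V]}W\le1$. By \eqref{eq:V}, this has probability at least $1-\lambda$. Then $Y$ stays in $[-1,\infty)$ and reaches $4$ before time $1/V$. The solution $X$ with drift $\hat b_N$ coincides with $Y$ until that moment, and afterwards it decreases by at most $1$. Thus $X_{1/V}\ge3$.

\step2 Take $\tau_l=(8R)^{n-l}r_n^2/V$ for $0\le l\le n$. These durations satisfy \eqref{eq:tau}, and $\tau_0$ has the announced value. Consider the tree with $t_{Q_0}=t_0$ and $x_{Q_0}=a$, and set
\[
b(t,x)=\sum_{Q\text{ of level }n}\frac1{r_n}\,\hat b_N\Big(\frac{t-t_Q}{r_n^2},\frac{x-x_Q}{r_n}\Big).
\]
The terms have disjoint supports in time, so the bounds on $b$ follow by scaling. On the support of $b$ we have $x\ge a-(r_1+\dots+r_n)-2r_n>a-4/R$.

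For $Q$ of level $n$, let $\Omega_Q$ be the event that the solution issued from $(t_Q,x_Q)$ is at least $x_Q+3r_n$ at the end of $I_Q$. It has probability at least $1-\lambda$ by Step 1. By path by path comparison, on $\Omega_Q$ the box $Q$ carries every solution. We conclude with Lemma \ref{lem:tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonex}]
There is $c_0>0$ such that $\kappa(s)\log(1/s)\ge c_0$ for arbitrarily small values of $s$. For each $n\ge1$ choose such a value $s_n$, and set $N_n=\lfloor\log(1/s_n)/(2\log C_2)\rfloor$. We take $s_n$ so small that
\[
N_n\ge1,\qquad C_2/N_n\le\eta/n,\qquad R^{2n}N_n\le s_n^{-1/2}.
\]
Then $1/N_n\le C\kappa(s_n)$ and $R^{2n}C_2^{N_n}\le1/(N_ns_n)$.

Let $(a_n)$ be a sequence of integers that takes every integer value infinitely often. Let $b^{(n)}$ be the drift of Proposition \ref{prop:gate} with parameters $n$, $N_n$, $t_0=2^{-n}$ and $a=a_n$, and let $\Omega_n$ be the corresponding event. We set $b=\sum_nb^{(n)}$.

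The terms are supported in the disjoint time intervals $(2^{-n},2^{1-n})$. So $b$ is $C^\infty$ for $t>0$, it belongs to $C([0,1];L^1)$, and $\sup_t\|b(t)\|_1\le\eta$. Since $b^{(n)}\le1/s_n$, we have
\[
\int_\R b^{(n)}\phi(b^{(n)})\,dx\le C\kappa(s_n)\phi(1/s_n)\le C .
\]
By \eqref{eq:omega} we also have
\[
\|b^{(n)}(t)-b^{(n)}(t')\|_1\le C\kappa(s_n)\min\{1,|t-t'|/s_n\}\le C\omega(|t-t'|).
\]
Hence $b\in\cB(\omega,\phi)$.

The events $\Omega_n$ are independent and have probability at least $1-\lambda$. So almost surely, for every integer $a$, there are infinitely many $n$ such that $a_n=a$ and $\Omega_n$ occurs. Fix such a path of $W$, and suppose that $X$ is a continuous solution on $[0,t_1]$.

Choose an integer $a$ with $x_0-1\le a<x_0$. For all large $n$ we have $X_{2^{-n}}\ge a$. Therefore, for infinitely many $n$, $X$ is at least $a+3\ge x_0+2$ at some time of $[2^{-n},2^{1-n}]$. This contradicts the continuity of $X$ at $0$.
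\end{proof}

\medskip\noindent{\bf Conclusion: proof of Theorem \ref{thm:main}.} The negative statements are Theorems \ref{thm:nonex} and \ref{thm:nonuniq}.

For the positive ones, let $b\in\cB(\omega,\phi)$, $i\ge4$ and $s=2^{1-i/4}$. On the one hand, $\varpi_i(b)\le C\omega(2^{1-i})\le C\omega(s)$. On the other hand,
\[
\varpi_i(b)\le2\sup_t\int_{\{|b|>1/s\}}|b(t,x)|\,dx\le\frac C{\phi(1/s)}.
\]
Thus $\varpi_i(b)\le C\kappa(2^{1-i/4})$. The condition in i) therefore implies the $\mathbf E$-hypothesis. Since $\kappa$ is nondecreasing, the condition in ii) implies the $\mathbf U$-hypothesis. Theorems \ref{thm:ex} and \ref{thm:uniq} apply. \qed

\section{The associated parabolic operator}\label{sec:PDE}

Equations of type \eqref{eq:LG} are associated with operators $\frac\rho2\nabla(a\nabla)$. In \cite[Section 5]{EM} it is pointed out that the H\"older continuity of solutions is hard to prove directly when $\rho\ne1$. Chen and Safonov \cite{CS} showed, by homogenization, that H\"older estimates fail when $\rho$ and $a$ are only assumed bounded above and below. Our construction shows that a bound on the total variation in space does not help, however small it is.

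\begin{corollary}
For all $\eta,\delta>0$ there is a smooth function $a:[-1,1]\times\R\to[1,1+\eta]$, nondecreasing in $x$, and there is a classical solution $u:[-1,1]\times\R\to[0,1]$ of
\[
u'_t+\frac1{2a}\,(a\,u'_x)'_x=0
\]
such that $u(0,0)-u(0,-\delta)\ge1/2$.
\end{corollary}

\begin{proof}
Take $R\ge\max\{16,5/\delta\}$. Let $b$ be the drift of Proposition \ref{prop:gate} for the time $0$ and the position $0$. Set $a(t,x)=\exp\big(2\int_{-\infty}^xb(t,y)dy\big)$. If $N$ is large, then $a\le1+\eta$. The equation is $u'_t+\frac12u''_{xx}+bu'_x=0$.

Let $f$ be smooth and nondecreasing, with $f=0$ on $(-\infty,1]$ and $f=1$ on $[2,\infty)$. Set $u(t,x)=\E[f(X_1)\,|\,X_t=x]$. Then
\[
u(0,0)\ge(1-\lambda)\,\P(W_1\ge-1)>0.8 .
\]
The solution starting from $-\delta$ equals $-\delta+W$, unless $W$ reaches $1/R$ before time $\tau_0\le2^{-n}$. For large $n$ this has probability at most $0.1$. Hence $u(0,-\delta)\le0.1+\P(W_1\ge1)<0.3$.
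\end{proof}

\appendix

\section{Estimates for the frozen semigroup}

\begin{proof}[Proof of Lemma \ref{lem:frozen}]
Set $a(x)=\exp\big(2\int_0^xb_*\big)$. Then $e^{-2B}\le a\le e^{2B}$ and $\cL=\frac1{2a}\nabla(a\nabla)$. This operator is self-adjoint and nonpositive on $L^2(a\,dx)$, with domain $H^2(\R)$, and $P_s$ is a contraction of $L^1(a\,dx)$. By the spectral theorem,
\[
\|P_sf\|_2\le C\|f\|_2,\qquad\|\nabla P_sf\|_2\le Cs^{-1/2}\|f\|_2,\qquad\|\cL P_sf\|_2\le Cs^{-1}\|f\|_2 .
\]
Apply the inequality $\|v\|_\infty^2\le2\|v\|_2\|v'\|_2$ to $v=P_sf$, and then to $v=a\nabla P_sf$. This gives
\[
\|P_sf\|_\infty\le Cs^{-1/4}\|f\|_2,\qquad\|\nabla P_sf\|_\infty\le Cs^{-3/4}\|f\|_2 .
\]
By duality, $\|P_sf\|_2\le Cs^{-1/4}\|f\|_1$. Writing $P_s=P_{s/2}P_{s/2}$ now yields \eqref{eq:P1} and \eqref{eq:P2}.

For $v\in H^2(\R)$ we have $\|av'\|_\infty\le2\|a\cL v\|_1$. We apply this to $v=\int_{s_1}^{s_2}P_sf\,ds$, for which $\cL v=P_{s_2}f-P_{s_1}f$, and obtain \eqref{eq:P3}. We also apply it to $v=P_sf$ with $f\in C_c^\infty(\R)$, for which $\cL v=P_s\cL f$, and obtain the last assertion.
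\end{proof}

\section{A periodic curve with positive mean gain}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $h_0(\vartheta)=\cos2\pi\vartheta+\sin4\pi\vartheta$ and $D=h_0(\vartheta+\sigma)-h_0(\vartheta)$. Then $|D|\le C\min\{\sigma,1\}$, and a direct computation gives
\[
\int_0^1D\,d\vartheta=0,\qquad\int_0^1D^3\,d\vartheta=-\tfrac32\,(2\sin2\pi\sigma-\sin4\pi\sigma).
\]
Take $h=\eps h_0$ with $\eps>0$. We have
\[
\sqrt{2\pi}\,k(\sigma,\eps D)=\eps D\sigma^{-3/2}-\tfrac12\eps^3D^3\sigma^{-5/2}+O\big(\eps^5|D|^5\sigma^{-7/2}\big),
\]
and each term is integrable over $(0,1)\times(0,\infty)$. Therefore
\[
\int_0^1\xi\,d\vartheta=\frac{3\eps^3}{4\sqrt{2\pi}}\,(2\pi)^{3/2}\int_0^\infty\frac{2\sin y-\sin2y}{y^{5/2}}\,dy+O(\eps^5).
\]
Write $2\sin y-\sin2y=(2y-\sin2y)-2(y-\sin y)$. By a change of variable, the last integral equals
\[
(2^{3/2}-2)\int_0^\infty\frac{y-\sin y}{y^{5/2}}\,dy>0 .
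\]
It suffices to take $\eps$ small.
\end{proof}

\end{document}
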